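\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mn}{\medskip\noindent}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Ai}{Ai}

\title{Biased Halfspaces, Subcubes, and the Level-$k$ Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\colon\{-1,1\}^n\to\{0,1\}$ be a halfspace of measure $\mu\le 1/2$, let $\ell=\log(1/\mu)$, and let $W^k(f)$ be the Fourier weight of $f$ on degree $k$. Keller and Klein proved that $W^1(f)=\Omega(\mu^2\ell)$. They obtained a weaker bound at higher degrees for halfspaces with small influences, and suggested that $W^k(f)\ge \mu^2(c\ell)^k/k!$ for all halfspaces with $\mu\le 2^{-k}$.

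We prove that every halfspace satisfies
\[
W^k(f)\ \ge\ \mu^2\binom{\log_2(1/\mu)-C}{k}\qquad\text{for all } 1\le k\le \ell/2,
\]
where $C$ is a universal constant. Subcubes show that this is optimal up to the value of $C$. We also find the optimal range to second order: it is $k\le \ell/2+(\omega+o(1))(\ell/2)^{1/3}$, where $-\omega=-2.338\ldots$ is the first zero of the Airy function. Thus the suggested bound holds, with $c=1$, for all small $\mu\le e^{-2k}$, but it fails in the suggested range.

The main tool is a lower bound for elementary symmetric polynomials of vectors with entries of both signs.
\end{abstract}

\section{Introduction}

A Boolean function of small measure has little Fourier weight on low degrees. To make this quantitative, let $f\colon\{-1,1\}^n\to\{0,1\}$ and write
\[
\mu=\E[f],\qquad \ell=\log(1/\mu),\qquad L=\log_2(1/\mu),\qquad W^k(f)=\sum_{|S|=k}\hat f(S)^2 .
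\]
The \emph{level-$k$ inequality} (see \cite[Section 9.5]{OD}) states that
\begin{equation}\label{eq:levelk}
\sum_{j\le k}W^j(f)\le \mu^2(2e\ell/k)^k\qquad\text{for } 1\le k\le 2\ell .
\end{equation}
The usual examples that come close to this bound are subcubes and Hamming balls. Both are \emph{halfspaces}, that is, functions of the form $\one\{a\cdot x>t\}$. In this paper we ask how small $W^k(f)$ can be for an arbitrary halfspace of small measure. It turns out that the two examples share the answer: subcubes determine the best lower bound, and Hamming balls determine the range of degrees in which it holds.

\subsection{Lower bounds on the Fourier weight of halfspaces}

For halfspaces with $\mu=1/2$, Gotsman and Linial \cite{GL} showed that $4W^1(f)\ge 1/2$. The constant was improved by De, Diakonikolas and Servedio \cite{DDS}, and recently to $0.551$ by Fang and Wang \cite{FW}. Benjamini, Kalai and Schramm \cite{BKS} conjectured that the truth is $2/\pi$.

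In the biased case, Matulef, O'Donnell, Rubinfeld and Servedio \cite{MORS} estimated $W^1(f)$ when all the weights $a_i$ are small. The main theorem of Keller and Klein \cite[Theorem 1.1]{KK}, which had been conjectured by Kalai, Keller and Mossel \cite{KKM}, is that \emph{every} halfspace with $\mu\le1/2$ satisfies
\begin{equation}\label{eq:KK1}
W^1(f)\ge c\,\mu^2\ell .
\end{equation}
At higher degrees they proved \cite[Theorems 1.3 and 8.2]{KK} that
\begin{equation}\label{eq:KKk}
W^k(f)\ge \frac{\mu^2}{k!}\left(\frac{c\,\ell}{\log(2k)}\right)^k ,
\end{equation}
provided that $\mu<2^{-999k}$ and that all influences of $f$ are at most $c\mu/k$. (In the Gaussian limit one can compute with Hermite polynomials instead; see \cite[Section 6]{KK2}.) In the remark following \cite[Theorem 8.2]{KK} they proposed three improvements of \eqref{eq:KKk}: to drop the hypothesis on the influences, to remove the factor $\log(2k)$, and to allow all $\mu\le 2^{-k}$. We are not aware of later progress on these questions.

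\subsection{The optimal bound and the optimal range}

A subcube of codimension $L$ has $W^k(f)=\mu^2\binom Lk$. Our main result says that, up to an additive constant in the codimension, no halfspace has less. For real $x\ge k-1$ we set $\binom xk=x(x-1)\cdots(x-k+1)/k!$, and for $x<k-1$ we set $\binom xk=0$. Let $-\omega=-2.338\ldots$ be the largest zero of the Airy function $\Ai$.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is a constant $C=C(\eta)$ such that for any halfspace $f$ with $0<\mu\le 1/2$ and any integer $k$ with
\begin{equation}\label{eq:range}
1\le k\le \ell/2+(\omega-\eta)(\ell/2)^{1/3},
\end{equation}
we have
\[
W^k(f)\ \ge\ \mu^2\binom{L-C}{k}.
\]
In particular, this holds with a universal constant $C$ whenever $\mu\le e^{-2k}$.
\end{theorem}

Both the bound and the range are sharp.

\begin{proposition}\label{prop:tight}
{\rm(a)} For every dyadic rational $0<\mu\le1/2$ there is a halfspace $f$ of measure $\mu$ such that $W^k(f)\le\mu^2\binom{L+1}{k}$ for all $1\le k\le L/2$.

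\mn{\rm(b)} For every $k\ge2$ there is a sequence of halfspaces $f_n$ with $W^k(f_n)\to0$ and $\E[f_n]\to e^{-\ell_k}>0$, where $k=\ell_k/2+(\omega+o(1))(\ell_k/2)^{1/3}$ as $k\to\infty$. Moreover, $e^{-\ell_4}<2^{-4}$.
\end{proposition}

Together with \eqref{eq:levelk}, the theorem determines $(W^k(f)/\mu^2)^{1/k}$ up to a universal factor.

\begin{corollary}\label{cor:main}
There is a universal $\mu_0>0$ such that for all $k\ge1$, any halfspace with $0<\mu\le\min(\mu_0,e^{-2k})$ satisfies
\[
\mu^2\,\ell^k/k!\ \le\ W^k(f)\ \le\ \mu^2(2e\ell/k)^k .
\]
\end{corollary}

We have not computed $C$ and $\mu_0$. A simple form of our argument gives the following explicit bound.

\begin{theorem}\label{thm:explicit}
For all $k\ge1$, any halfspace with $0<\mu\le e^{-16k}$ satisfies $W^k(f)\ge\mu^2(\ell/18)^k/k!$.
\end{theorem}

So the first two improvements proposed in \cite{KK} are true. The third fails already for $k=4$, and the threshold $2^{-k}$ has to be replaced by $\exp(-2k+(2\omega+o(1))k^{1/3})$.

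\begin{remark}
Theorem~\ref{thm:main} is false with $C=0$: the conjunction of $L-1$ variables with the majority of three others has $W^1(f)=\mu^2(L-1/4)$. The theorem is vacuous for $\mu\ge2^{-C}$, and so it has no bearing on the $2/\pi$ conjecture.
\end{remark}

\subsection{Elementary symmetric polynomials}

Let $e_k$ be the $k$th elementary symmetric polynomial, and write $b\circ x=(b_ix_i)_{i\le n}$. The Cauchy--Schwarz inequality gives, for any $b\in\R^n$,
\begin{equation}\label{eq:CS}
W^k(f)\cdot e_k(b\circ b)\ \ge\ \E[f(x)\,e_k(b\circ x)]^2 .
\end{equation}
We take from \cite[Section 8]{KK} the idea of using \eqref{eq:CS} with a polynomial that is nonnegative on the halfspace. There $b=a$, and nonnegativity is deduced from the Newton--Girard formulas, which requires small weights. We let $b_i$ be a bounded nonlinear function of $a_i$, and we use the following criterion instead.

\begin{lemma}\label{lem:ratio}
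Let $y\in\R^n$ and $z>0$ satisfy $1+y_iz>0$ for all $i$, and let $j\ge1$ be an integer. If
$\sum_i \frac{y_iz}{1+y_iz}\ge j$, then $z\,e_j(y)\ge e_{j-1}(y)>0$.
\end{lemma}

For nonnegative $y$ this is a form of Darroch's theorem \cite{Dar} on the mode of a sum of independent Bernoulli variables. For signed $y$, the positivity assertion is akin to the barrier bounds on roots of derivatives in \cite{MSS}. From the lemma we derive a signed version of the capacity bound of Gurvits \cite{Gur} (see also \cite{BLP}). The remaining ingredients are classical: exponential tilting as in \cite{BR}, a separate treatment of large and small weights as in \cite{MS,KK}, and the steepest descent argument behind the Plancherel--Rotach asymptotics \cite{Sze}.

\subsection{Organization of the paper}

Section~\ref{sec:conv} fixes notation, and Section~\ref{sec:sym} contains the bounds on symmetric polynomials. In Section~\ref{sec:tail} we prove a reverse Chernoff inequality and Theorem~\ref{thm:explicit}. The proof of Theorem~\ref{thm:main} splits into three regimes, which occupy Sections~\ref{sec:low}, \ref{sec:mid} and~\ref{sec:edge}. In Section~\ref{sec:end} we combine them and present the tightness examples.

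\section{Conventions}\label{sec:conv}

\noindent\textbf{1.} Logarithms are natural unless a base is shown. Unless another measure is indicated, $x$ is uniform in $\{-1,1\}^n$. We write $\pi_k=k^ke^{-k}/k!$, so that $\pi_k\le1$ and $\pi_k=\Theta(k^{-1/2})$.

\mn\textbf{2.} Throughout, $f$ is the indicator of $A=\{x: a\cdot x>t\}$, and $0<\mu\le1/2$. After negating and deleting variables we may assume that all $a_i>0$. Since $\mu\le1/2$, the minimum of $a\cdot x$ on $A$ is positive. We take $t$ slightly below it, so that $0<t<\sum_ia_i$ and $A=\{x:a\cdot x\ge t\}$.

\mn\textbf{3.} For $m\in[0,1]$, the relative entropy of a sign of mean $m$ with respect to a uniform sign is
\[
d(m)=\int_0^m\artanh r\,dr=\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)} .
\]
Thus $d(m)\ge m^2/2$, $d(1)=\log2$, and $d(\tanh u)=u\tanh u-\log\cosh u$.

\mn\textbf{4.} Let $\lambda>0$ solve $\sum_ia_i\tanh(\lambda a_i)=t$, and put
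\[
u_i=\lambda a_i,\qquad \tau_i=\tanh u_i,\qquad I=\sum_id(\tau_i)=\lambda t-\sum_i\log\cosh u_i .
\]
Chernoff's inequality reads
\begin{equation}\label{eq:chernoff}
\mu\le e^{-\theta t}\prod_i\cosh(\theta a_i)\qquad(\theta\ge0).
\end{equation}
Taking $\theta=\lambda$ gives $\sum_i\tau_i^2\le2I\le2\ell$.

\mn\textbf{5.} For $y\in\R^n$ we set $e_0(y)=1$, $e_{-1}(y)=0$, and
\[
p_y(z)=\prod_i(1+y_iz)=\sum_je_j(y)z^j,\qquad M_y(z)=\frac{zp_y'(z)}{p_y(z)}=\sum_i\frac{y_iz}{1+y_iz}.
\]
We call $z\ge0$ \emph{admissible} if $1+y_iz>0$ for all $i$. On the interval of admissible $z$, the function $M_y(z)/z$ is non-increasing, and $M_y$ is concave, since $M_y''(z)=-2\sum_iy_i^2/(1+y_iz)^3$.

\mn\textbf{6.} We use three standard inequalities. \emph{Newton's inequality} gives $e_j(y)^2\ge e_{j-1}(y)e_{j+1}(y)$ for all real vectors $y$. Now let $X=\sum_iX_i$ be a sum of independent centered variables, with variance $\sigma^2$. \emph{Hoeffding's inequality} gives $\Pr[|X|\ge r]\le2\exp(-r^2/(2\sum_i\|X_i\|_\infty^2))$. The \emph{Berry--Esseen theorem} says that the distribution function of $X/\sigma$ is uniformly within $O(\sigma^{-3}\sum_i\E|X_i|^3)$ of the standard normal one.

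\section{Three Lemmas on Symmetric Polynomials}\label{sec:sym}

We begin with Lemma~\ref{lem:ratio}. In our notation it says that if $z$ is admissible and $M_y(z)\ge j$, then $ze_j(y)\ge e_{j-1}(y)>0$.

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
By scaling we may assume $z=1$. Each term of $M_y(1)$ is less than $1$, so $n>j$. By induction on $j$, we have $e_{j-1}(y)>0$ whenever $M_y(1)\ge j$. The set
\[
\Gamma=\{y\in(-1,\infty)^n: M_y(1)>j\}
\]
is convex, as $s\mapsto s/(1+s)$ is concave. It contains $(s,\ldots,s)$ for large $s$, and there $e_j>e_{j-1}$. We show that $e_j\ne e_{j-1}$ on $\Gamma$. It then follows that $e_j>e_{j-1}$ on all of $\Gamma$, and the case $M_y(1)=j$ follows by continuity.

Suppose that $y\in\Gamma$ and $e_j(y)=e_{j-1}(y)=E>0$. Let $\alpha_i,\beta_i,\gamma_i$ be the values of $e_j,e_{j-1},e_{j-2}$ at the vector obtained by deleting $y_i$. Then $\alpha_i+y_i\beta_i=E=\beta_i+y_i\gamma_i$, so by Newton's inequality,
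\[
(\beta_i-\gamma_i)E=\beta_i(\beta_i+y_i\gamma_i)-\gamma_i(\alpha_i+y_i\beta_i)=\beta_i^2-\alpha_i\gamma_i\ge0 .
\]
Therefore
\[
y_i\beta_i-\frac{y_i}{1+y_i}E=\frac{y_i^2(\beta_i-\gamma_i)}{1+y_i}\ge0 .
\]
Summing over $i$ and using $\sum_iy_i\beta_i=je_j(y)=jE$, we get $j\ge M_y(1)$, a contradiction.
\end{proof}

Multiplying the ratios $e_j/e_{j-1}$ gives a lower bound on $e_k$.

\begin{lemma}\label{lem:lower}
Let $\zeta>0$ be admissible for $y$. Let $R\colon[0,\zeta]\to(0,\infty)$ be a smooth non-increasing function such that $zR(z)$ is strictly increasing, $\zeta R(\zeta)=k$, and $M_y(z)\ge zR(z)$ on $[0,\zeta]$. Then
\[
e_k(y)\ \ge\ \pi_k\,\frac{R(\zeta)}{R(0)}\,\zeta^{-k}\exp\int_0^\zeta R(z)\,dz .
\]
In particular, if $\zeta$ is the smallest admissible solution of $M_y(\zeta)=k$, and $|y_i|\zeta\le1-\delta<1$ for all $i$, then
\begin{equation}\label{eq:saddle}
e_k(y)\ \ge\ \pi_k\Big(1+\frac{\zeta^2\sum_iy_i^2}{\delta k}\Big)^{-1}\zeta^{-k}p_y(\zeta).
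\end{equation}
\end{lemma}

\begin{proof}
Let $z(s)$, $0\le s\le k$, be the inverse function of $zR(z)$. By Lemma~\ref{lem:ratio}, $je_j/e_{j-1}\ge j/z(j)=R(z(j))$ for $1\le j\le k$. Since $R(z(s))$ is non-increasing,
\[
\log(k!\,e_k)\ge\sum_{j=1}^k\log R(z(j))\ge\int_0^k\log\frac{s}{z(s)}\,ds-\log\frac{R(0)}{R(\zeta)} .
\]
Integration by parts shows that the integral equals $k\log k-k-k\log\zeta+\int_0^\zeta R$. This proves the first assertion.

For the second, take $R=p_y'/p_y$. By concavity $M_y$ increases strictly on $[0,\zeta]$. Moreover $R(\zeta)=k/\zeta$ and $R(0)-R(\zeta)=\sum_i\zeta y_i^2/(1+y_i\zeta)\le\zeta\sum_iy_i^2/\delta$.
\end{proof}

The next lemma is a matching upper bound for nonnegative vectors. Closely related bounds appear in \cite{DW}.

\begin{lemma}\label{lem:upper}
For all $\rho>0$, $N\in\R$ and $y\in[0,1]^n$,
\[
\binom Nk\le\pi_k\rho^{-k}(1+\rho)^{N+1},\qquad e_k(y)\le\pi_k\rho^{-k}(1+\rho)\,p_y(\rho).
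\]
\end{lemma}

\begin{proof}
We may assume $N'=N+1\ge k$. Since $\sum_{j=1}^k\log(N'-j)\le\int_0^k\log(N'-s)\,ds$, we have
\[
\binom Nk\le\pi_k\frac{N'^{N'}}{k^k(N'-k)^{N'-k}}=\pi_k\inf_{\rho>0}\rho^{-k}(1+\rho)^{N'} .
\]
Now let $N$ be a sum of independent Bernoulli variables with means $y_i$. Then $\E\binom Nk=e_k(y)$ and $\E(1+\rho)^N=p_y(\rho)$, so the second inequality follows from the first.
\end{proof}

\section{A Reverse Chernoff Inequality and an Explicit Bound}\label{sec:tail}

\subsection{A Reverse Chernoff Inequality}

To compare a halfspace with a subcube we need lower bounds on its measure. Put $m_0=1-2e^{-12}$.

\begin{lemma}\label{lem:tail}
Let $a_i>0$, let $m\in[0,1]^n$, and let $P=\Pr[a\cdot x\ge a\cdot m]$.

\mn{\rm(a)} Suppose that all $m_i\le m_*$, where $1/\sqrt3\le m_*<1$. Put $\kappa=\frac{1+3m_*^2}{1-m_*^2}\ge3$ and $D=\sum_id(m_i)$. Then $\log(1/P)\le D+4\sqrt{\kappa D}+\log(8\kappa)$.

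\mn{\rm(b)} Suppose that all $m_i\ge m_0$. Then $\log(1/P)\le\sum_i\big(\log2-3(1-m_i)\big)+18$.
\end{lemma}

\begin{proof}
Both parts are trivial for $n=0$.

(a) Let $Q$ be the measure with density $\prod_i(1+m_ix_i)$, and let $X=a\cdot(x-m)$. Under $Q$, the variable $x_i-m_i$ has mean $0$, variance $1-m_i^2$ and fourth moment $(1-m_i^2)(1+3m_i^2)$. Hence $\E_QX^4\le\kappa(\E_QX^2)^2$. By H\"older's inequality,
\[
\sqrt{\E_QX^2/\kappa}\le\E_Q|X|=2\E_Q[X\one\{X>0\}]\le2\sqrt{\E_QX^2\cdot Q(X>0)} ,
\]
so $Q(X>0)\ge1/(4\kappa)$. The logarithm of the density has mean $D$ under $Q$, and variance $\sum_i(1-m_i^2)\artanh^2m_i\le\sum_im_i^2\le2D$. By Chebyshev's inequality, it exceeds $D+4\sqrt{\kappa D}$ with $Q$-probability at most $1/(8\kappa)$. Thus $P\ge\frac1{8\kappa}\exp(-D-4\sqrt{\kappa D})$.

(b) Put $p_i=(1-m_i)/2\le e^{-12}$ and $r=\sum_ip_i$. Then $2^nP$ is the number of sets $T$ with $\sum_{i\in T}a_i\le\sum_ip_ia_i$, and we must show that it is at least $e^{6r-18}$. Order the indices by decreasing $a_i$. Greedily cut off consecutive blocks $B_1,\ldots,B_J$, each with $1\le\sum_{i\in B_j}p_i<2$, until less than $1$ remains. Then $r<2J+1$ and $|B_j|\ge e^{12}$. If $T$ consists of one element from each of $B_2,\ldots,B_J$, then
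\[
\sum_{i\in T}a_i\le\sum_{j<J}\min_{i\in B_j}a_i\le\sum_ip_ia_i .
\]
There are at least $e^{12(J-1)}\ge e^{6r-18}$ such sets. (For $J\le1$, take $T=\emptyset$.)
\end{proof}

If $a\cdot m=t$ and the coordinates are split into two groups, then by independence $\mu$ is at least the product of the probabilities $P$ of the two groups. We always apply the lemma in this way.

\subsection{Proof of Theorem~\ref{thm:explicit}}

The following vector makes $e_k(b\circ x)$ positive on $A$ for all $k\le I/2$ at once. We will use it again in Section~\ref{sec:edge}.

\begin{lemma}\label{lem:pade}
Let $b_i=6\tau_i/(12-\tau_i^2)$. Then $0<b_i\le\frac6{11}\tau_i$, and $M_{b\circ x}(1)\ge I/2$ for all $x\in A$.
\end{lemma}

\begin{proof}
For $|w|<1$ we have $\frac{12w}{12+6w-w^2}\ge\log(1+w)$. Indeed, the difference of the two sides vanishes at $0$, and its derivative $\frac{w^3(24-w)}{(1+w)(12+6w-w^2)^2}$ has the sign of $w$. Taking $w=\tau_ix_i$ and summing, we get for $x\in A$
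\[
2M_{b\circ x}(1)\ge\sum_i\log(1+\tau_ix_i)=\lambda\,a\cdot x-\sum_i\log\cosh u_i\ge I . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply Lemma~\ref{lem:tail}(a) to the coordinates with $\tau_i\le1/\sqrt3$, taking $m_i=\tau_i$ and $\kappa=3$. They contribute at most $D+\sqrt{48D}+\log24\le4.2D+7$ to $\ell$. Fixing any other coordinate to $1$ costs $\log2\le4.2\,d(\tau_i)$. Hence $\ell\le4.2I+7$. As $\ell\ge16k$, the number $N=I/2$ satisfies $N\ge\ell/15\ge k$.

Let $b$ be as in Lemma~\ref{lem:pade}, and let $x\in A$. By concavity, $M_{b\circ x}(j/N)\ge j$ for $j\le k$, so Lemma~\ref{lem:ratio} gives $e_k(b\circ x)\ge N^k/k!$. Also $\sum_ib_i^2\le(6/11)^2\cdot2I\le1.2N$, so $e_k(b\circ b)\le(1.2N)^k/k!$. By \eqref{eq:CS},
\[
W^k(f)\ge\mu^2(N/1.2)^k/k!\ge\mu^2(\ell/18)^k/k! . \qedhere
\]
\end{proof}

\section{Low Degrees and Halfspaces Close to a Subcube}\label{sec:low}

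This section covers the cases in which Theorem~\ref{thm:main} can be nearly tight: either $k$ is small compared with $\ell$, or almost all of $I$ comes from coordinates with $\tau_i$ close to $1$.

\begin{proposition}\label{prop:low}
There are universal constants $\ell_0,C_0,C_1,c_1>0$ such that if $\ell\ge\ell_0$ and $1\le k\le0.501\ell$, then either $W^k(f)\ge\mu^2\binom{L-C_0}k$, or
\begin{equation}\label{eq:spread}
k\ge c_1\ell\qquad\text{and}\qquad\sum_{i:\,u_i\le C_1}u_i^2\ge c_1\ell .
\end{equation}
\end{proposition}

\subsection{A One-Variable Inequality}

Let $\rho_0=1/\sqrt3$. Define $\beta(v)\in[0,1]$ by $v=\beta/(1-\beta^2/3)$ for $0\le v\le3/2$, and by $\beta(v)=1$ for $v\ge3/2$. This function is concave and non-decreasing. It satisfies
\begin{equation}\label{eq:beta}
\tanh v\le\beta(v)\le v,\qquad \frac{\beta(v)}{1-z^2\beta(v)^2}\le v\quad(0\le z\le\rho_0),
\end{equation}
where the first inequality holds because $\sum_j\beta^{2j+1}/3^j\le\sum_j\beta^{2j+1}/(2j+1)=\artanh\beta$.

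For $0<\rho\le\rho_0$ and $0\le\beta\le1$ let
\[
\phi_\rho(\beta)=\frac{2\log(1+\rho\beta)-\log(1+\rho\beta^2)}{\rho},\qquad\text{so that}\qquad\phi_\rho'(\beta)=\frac{2(1-\beta)}{(1+\rho\beta)(1+\rho\beta^2)} .
\]
Put $\alpha_\rho=\phi_\rho(1)/\log2=\log_2(1+\rho)/\rho\ge1$. We extend these definitions to $\rho=0$ by continuity. Define $m_\rho(v)$ and $G_\rho(m)$ by
\[
\frac{d}{dv}\phi_\rho(\beta(v))=2(1-m_\rho(v)),\qquad G_\rho(m)=\max_{v\ge0}\big[\phi_\rho(\beta(v))-2v(1-m)\big]\quad(0\le m\le1).
\]
The function $m_\rho(v)$ is continuous in $(\rho,v)$. It increases strictly from $0$ to $1$ on $[0,3/2]$, and equals $1$ afterwards. Since $\beta'(v)\le1$, we have $m_\rho(v)\ge\beta(v)$. By concavity, the maximum defining $G_\rho(m_\rho(v))$ is attained at $v$.

The next lemma compares $G_\rho$ with the two bounds of Lemma~\ref{lem:tail}.

\begin{lemma}\label{lem:G}
There is a universal $\epsilon>0$ such that for all $\rho\in[0,\rho_0]$,
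\[
G_\rho(m)\ge\alpha_\rho(1+\epsilon)\,d(m)\quad(0\le m\le m_0),\qquad G_\rho(m)\ge\alpha_\rho\big(\log2-3(1-m)\big)\quad(0\le m\le1).
\]
\end{lemma}

\begin{proof}
For the second inequality take $v=3/2$ and use $\alpha_\rho\ge1$.

For the first, put $q=(1+\rho)/2$, $\bar q=1-q$, $\gamma=3q-1$ and $X=e^{2v}\ge1$. Substituting $\tanh v=(X-1)/(X+1)$ gives $\frac{d}{dv}\phi_\rho(\tanh v)=4/(1+F(v))$, where
\[
F=(qX+\bar q)(qX+q/X+2\bar q)-1=q^2X^2+3q\bar qX-\gamma+q\bar q/X .
\]
We claim that $F$ is strictly log-convex for $v\ge0$. Using $0\le\gamma\le2q$, and then $q\ge\bar q$, we find
\begin{align*}
\tfrac14(FF''-F'^2)&=3q^3\bar qX^3-4q^2\bar q\gamma X^2+9q^3\bar qX-3q\bar q^2\gamma X+12q^2\bar q^2-q\bar q^2\gamma/X\\
&\ge q^2\bar q\,\big[qX(3X^2-8X+9)+\bar q(10-6X)\big]\\
&\ge q^2\bar q^2\,(3X^3-8X^2+3X+10).
\end{align*}
The last cubic is clearly positive for $X\ge4$. It equals $3X(X-\frac43)^2+10-\frac73X$, so it is positive for $1\le X\le4$ as well. This proves the claim.

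Thus $U=\frac12\log F$ is increasing and strictly convex, $U(0)=0$, and $\frac d{dv}\phi_\rho(\tanh v)=2(1-\tanh U(v))$. Let $V$ be the inverse of $U$; then $V(u)/u$ is strictly decreasing. Given $m<1$, choose $v=V(\artanh m)$. Since $\beta(v)\ge\tanh v$ and $\phi_\rho$ is increasing,
\[
G_\rho(m)\ge2\int_0^v(m-\tanh U(w))\,dw=2\int_0^mV(\artanh r)\,dr=:g_\rho(m).
\]
In the same way, $g_\rho(1)=2\int_0^\infty(1-\tanh U)=\phi_\rho(1)=\alpha_\rho d(1)$.

The ratio $g_\rho'/d'$ is strictly decreasing and $g_\rho(0)=d(0)=0$, so $g_\rho/d$ is strictly decreasing on $(0,1]$. For $0<m\le m_0$ this gives $g_\rho(m)/d(m)\ge g_\rho(m_0)/d(m_0)>\alpha_\rho$. The last two quantities are continuous in $\rho\in[0,\rho_0]$, so compactness provides $\epsilon$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:low}}

For $\rho\in[0,\rho_0]$, let $s=s(\rho)>0$ be the unique solution of $\sum_ia_im_\rho(sa_i)=t$. It depends continuously on $\rho$. Put
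\[
v_i=sa_i,\qquad\beta_i=\beta(v_i),\qquad m_i=m_\rho(v_i).
\]
Apply Lemma~\ref{lem:tail}(a) to the coordinates with $m_i\le m_0$, and Lemma~\ref{lem:tail}(b) to the others. Since $4\sqrt{\kappa D}\le\epsilon D+4\kappa/\epsilon$, Lemma~\ref{lem:G} yields $\sum_iG_\rho(m_i)\ge\alpha_\rho(\ell-O(1))$. That is, for a universal constant $C_2$,
\begin{equation}\label{eq:sumG}
\rho\sum_iG_\rho(m_i)\ge(L-C_2)\log(1+\rho).
\end{equation}

We now prepare to apply Lemma~\ref{lem:lower} with the decreasing function
\[
R(z)=R_\rho(z)=\sum_i\Big(\frac{\beta_i}{1+z\beta_i}-v_i(1-m_i)\Big),\qquad0\le z\le\rho .
\]
For $x\in A$ we have $\sum_iv_i(1-x_i)\le\sum_iv_i(1-m_i)$. Hence, by \eqref{eq:beta},
\[
M_{\beta\circ x}(z)=\sum_i\Big(\frac{z\beta_i}{1+z\beta_i}-\frac{z\beta_i(1-x_i)}{1-z^2\beta_i^2}\Big)\ge zR(z).
\]
By concavity $v\beta'(v)\le\beta(v)$, and so $v_i(1-m_i)\le\beta_i(1-\beta_i)/(1+\rho\beta_i)$. This has two consequences. First, for $z\le\rho$,
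\[
(zR(z))'\ge\sum_i\frac{\beta_i}{1+\rho\beta_i}\Big(\frac1{1+\rho\beta_i}-(1-\beta_i)\Big)>0 .
\]
Second,
\begin{equation}\label{eq:R}
R(\rho)\ge\sum_i\frac{\beta_i^2}{1+\rho\beta_i},\qquad\text{and hence}\qquad R(0)=R(\rho)+\sum_i\frac{\rho\beta_i^2}{1+\rho\beta_i}\le(1+\rho)R(\rho).
\end{equation}
The function $\rho\mapsto\rho R_\rho(\rho)$ is continuous and vanishes at $0$. We distinguish two cases.

\mn\textbf{Case 1: $k\le\rho_0R_{\rho_0}(\rho_0)$.} Choose $\rho$ with $\rho R_\rho(\rho)=k$. Lemma~\ref{lem:lower} and \eqref{eq:R} give, for every $x\in A$,
\[
e_k(\beta\circ x)\ge\frac{\pi_k\rho^{-k}}{1+\rho}\exp\sum_i\big[\log(1+\rho\beta_i)-\rho v_i(1-m_i)\big].
\]
Substitute this into \eqref{eq:CS}, and bound $e_k(\beta\circ\beta)$ by Lemma~\ref{lem:upper}. Using \eqref{eq:sumG}, and then Lemma~\ref{lem:upper} once more, we obtain
\[
\frac{W^k(f)}{\mu^2}\ge\frac{\pi_k\rho^{-k}}{(1+\rho)^3}\exp\Big(\rho\sum_iG_\rho(m_i)\Big)\ge\pi_k\rho^{-k}(1+\rho)^{L-C_2-3}\ge\binom{L-C_2-4}{k}.
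\]

\mn\textbf{Case 2: $k>\rho_0R_{\rho_0}(\rho_0)$.} We take $\rho=\rho_0$ and prove \eqref{eq:spread}. By \eqref{eq:R} and $k\le0.501\ell$,
\begin{equation}\label{eq:betasum}
\sum_i\beta_i^2\le(1+\sqrt3)k\le0.95L .
\end{equation}
Let $S=\{i:\beta_i^2<0.96\}$. At most $0.99L$ indices lie outside $S$, and each of them has $\rho G_\rho(m_i)\le\log(1+\rho)$. For $i\in S$ we have $v_i\le v_*$, where $v_*<3/2$ is universal. On $[0,v_*]$ the function $m_\rho(v)$ is $O(v)$ and is bounded away from $1$. So there is a universal $C_3$ with $m_i\le\tanh(C_3v_i)$ for $i\in S$. As $\phi_\rho(\beta_i)\le2v_i$, we get $G_\rho(m_i)\le2v_im_i\le2C_3v_i^2$ for $i\in S$. For large $\ell$, \eqref{eq:sumG} therefore forces
\begin{equation}\label{eq:S}
\sum_{i\in S}v_i^2=\Omega(\ell).
\end{equation}
On $S$ we have $\beta_i\ge\frac23v_i$, so \eqref{eq:betasum} gives $k=\Omega(\ell)$.

Next, $u_i=\nu v_i$ with $\nu=\lambda/s$. By \eqref{eq:S}, the second half of \eqref{eq:spread} will follow from $1\le\nu=O(1)$. The definitions of $\lambda$ and $s$ give
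\[
\sum_iv_i\big(\tanh(\nu v_i)-m_i\big)=0 .
\]
Since $m_i\ge\beta_i\ge\tanh v_i$, we have $\nu\ge1$. Suppose that $\nu\ge2C_3$. Each term with $i\in S$ is then at least $v_i(\tanh(2C_3v_i)-\tanh(C_3v_i))=\Omega(v_i^2)$. Each of the other terms is at least $-2v_ie^{-2\nu v_i}\ge-1/\nu$. By \eqref{eq:S} we get $L/\nu=\Omega(\ell)$, that is, $\nu=O(1)$. \qed

\section{Intermediate Degrees}\label{sec:mid}

In this section we assume \eqref{eq:spread}. We will see that $W^k(f)$ then exceeds the weight of a subcube by a factor $e^{\Omega(\ell)}$, as long as $k$ is bounded away from
\[
k^*=\frac12\sum_i\Big(1-\sqrt{1-\tau_i^2}\Big).
\]
The test polynomial may now take negative values on $A$, but their contribution will be negligible.

\begin{proposition}\label{prop:mid}
Let $0<\delta<1$, and let $\ell$ be sufficiently large in terms of $\delta$. If \eqref{eq:spread} holds and $k\le(1-\delta)k^*$, then $W^k(f)\ge\mu^2\binom Lk$.
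\end{proposition}

\subsection{A Family of Tilted Measures}

For $\rho\in[0,1]$ and $v\ge0$ let
\[
h_\rho(v)=\frac{(1+\rho)\tanh v}{1+\rho\tanh^2v}=\tanh\big(v+\artanh(\rho\tanh v)\big)\in[\tanh v,\tanh2v].
\]
Let $\theta=\theta(\rho)$ solve $\sum_ia_ih_\rho(\theta a_i)=t$. It is continuous in $\rho$ and lies in $[\lambda/2,\lambda]$, with $\theta(0)=\lambda$ and $\theta(1)=\lambda/2$. In this section we put $v_i=\theta a_i$, $\beta_i=\tanh v_i$ and $m_i=h_\rho(v_i)$. Since $u_i/2\le v_i\le u_i$, condition \eqref{eq:spread} and the bound $\sum_i\tau_i^2\le2\ell$ give
\begin{equation}\label{eq:theta}
\sum_i\beta_i^2=\Theta(\ell).
\end{equation}
Let $Q=Q_\rho$ be the product measure with density
\[
\prod_i(1+m_ix_i)=\prod_i\frac{(1+\rho\beta_ix_i)(1+\beta_ix_i)}{1+\rho\beta_i^2},
\]
and let $Y=\theta(a\cdot x-t)=\sum_iv_i(x_i-m_i)$.

\begin{lemma}\label{lem:BE}
Assume \eqref{eq:spread}. There is a universal $C_4$ such that $Q_\rho(0<Y\le C_4)\ge\ell^{-1/2}$ for all $\rho\in[0,1]$ and all large $\ell$. Moreover, $I=\ell-O(\log\ell)$.
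\end{lemma}

\begin{proof}
For $j=2,3$ we have $\E_Q|v_i(x_i-m_i)|^j\le2v_i^j(1-m_i^2)\le2v_i^j/\cosh^2v_i=O(\beta_i^2)$. So the second and the third moments both sum to $O(\ell)$. The coordinates with $u_i\le C_1$ contribute $\Omega(\ell)$ to the variance. The error in the Berry--Esseen theorem is thus $O(\ell^{-1/2})$, and the first assertion follows when $C_4$ is large. Taking $\rho=0$, we get $\mu=e^{-I}\E_{Q_0}[e^{-Y}\one\{Y>0\}]\ge e^{-I-C_4}\ell^{-1/2}$. Together with $I\le\ell$ this gives the second.
\end{proof}

The gain over the subcube comes from the following inequality.

\begin{lemma}\label{lem:Psi}
Let $0<\rho<1$, $\gamma=2-\log_2(1+\rho)$, and
\[
\Psi_\rho(v)=\log(\cosh^2v+\rho\sinh^2v)-\gamma\log\cosh(2v/\gamma).
\]
Then $\Psi_\rho(v)/v^2$ extends to a continuous positive function of $(\rho,v)\in(0,1)\times[0,\infty)$.
\end{lemma}

\begin{proof}
We have $\Psi_\rho(0)=0$ and $\Psi_\rho(\infty)=\log\frac{1+\rho}4+\gamma\log2=0$. The derivative $\Psi_\rho'(v)=2h_\rho(v)-2\tanh(2v/\gamma)$ has the sign of
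\[
g(v)=v+\artanh(\rho\tanh v)-2v/\gamma .
\]
This function vanishes at $0$. It is strictly concave on $[0,\infty)$, since $\rho(1-\tanh^2v)/(1-\rho^2\tanh^2v)$ is strictly decreasing. As $\Psi_\rho(\infty)=\Psi_\rho(0)$, it takes both signs. Hence $g'(0)>0$, and $g$ is first positive and then negative. It follows that $\Psi_\rho>0$ on $(0,\infty)$, while $\Psi_\rho'(0)=0$ and $\Psi_\rho''(0)=2g'(0)>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mid}}

Implicit constants in this proof may depend on $\delta$. The function
\[
K(\rho)=\sum_i\frac{\rho\beta_i^2}{1+\rho\beta_i^2}
\]
is continuous, with $K(0)=0$ and $K(1)=k^*$. Choose $\rho$ with $K(\rho)=k$. Since $\theta(\rho)\ge\theta(1)$, we have $K(\rho)\ge\rho k^*$, and so $\rho\le1-\delta$. By \eqref{eq:spread} and \eqref{eq:theta}, $\rho=\Omega(1)$ and $k=\Theta(\ell)$.

Write $p_x=p_{\beta\circ x}$ and $M_x=M_{\beta\circ x}$, and define
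\[
r(x)=\frac{\rho^ke_k(\beta\circ x)}{p_x(\rho)},\qquad J=\E_Q\big[\one\{Y>0\}\,e^{-Y}r(x)\big].
\]
Since $\prod_i(1+\beta_ix_i)=e^{Y+\theta t}/\prod_i\cosh v_i$, a change of measure gives
\[
\E[f\,e_k(\beta\circ x)]=J\rho^{-k}e^{-\theta t}\prod_i(1+\rho\beta_i^2)\cosh v_i .
\]
Now use \eqref{eq:CS} with the trivial bound $e_k(\beta\circ\beta)\le\rho^{-k}\prod_i(1+\rho\beta_i^2)$. In the notation of Lemma~\ref{lem:Psi},
\begin{align*}
W^k(f)&\ge J^2\rho^{-k}e^{-2\theta t}\prod_i(\cosh^2v_i+\rho\sinh^2v_i)\\
&=J^2\rho^{-k}e^{\sum_i\Psi_\rho(v_i)}\Big(e^{-2\theta t/\gamma}\prod_i\cosh(2\theta a_i/\gamma)\Big)^\gamma .
\end{align*}
By \eqref{eq:chernoff}, the last factor is at least $\mu^\gamma=\mu^2(1+\rho)^L$. By Lemma~\ref{lem:Psi} and \eqref{eq:spread}, $\sum_i\Psi_\rho(v_i)=\Omega(\ell)$. By Lemma~\ref{lem:upper}, $\rho^{-k}(1+\rho)^L\ge\frac12\binom Lk$. So it suffices to prove that $J\ge e^{-o(\ell)}$.

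\mn\textbf{The typical behavior of $M_x$.} From the form of the density of $Q$,
\begin{equation}\label{eq:moments}
\E_Q\frac{\rho\beta_ix_i}{1+\rho\beta_ix_i}=\frac{\rho\beta_i^2}{1+\rho\beta_i^2},\qquad
\sigma_i:=\E_Q\frac{\rho\beta_ix_i}{(1+\rho\beta_ix_i)^2}=\frac{\rho(1-\rho)\beta_i^2}{(1-\rho^2\beta_i^2)(1+\rho\beta_i^2)}\ge0 .
\end{equation}
Thus $\overline M(z)=\E_QM_x(z)$ satisfies $\overline M(\rho)=k$ and $\overline M'(\rho)=\sum_i\sigma_i/\rho=\Omega(\ell)$. For $0\le z\le1-\delta/2$ we have $|\overline M''(z)|=O(\ell)$. In the same range, the $i$th term of $M_x(z)$ is $O(\beta_i)$, so Hoeffding's inequality gives
\[
Q\big(|M_x(z)-\overline M(z)|\ge w\big)\le2e^{-\Omega(w^2/\ell)}\qquad(w>0).
\]
Consequently, there is a constant $\xi_0>0$ such that for each $0<\xi\le\xi_0$,
\begin{equation}\label{eq:event}
Q\big(M_x(\rho-\xi)<k<M_x(\rho+\xi)\big)\ge1-4e^{-\Omega(\xi^2\ell)} .
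\end{equation}

\mn\textbf{The negative part of $J$.} Lemma~\ref{lem:ratio} and \eqref{eq:event} with $\xi=\xi_0$ give $Q(r\le0)\le e^{-\Omega(\ell)}$. For real $y$ and $\varphi$ we have $|1+ye^{\mathrm i\varphi}|^2=(1+y)^2-2y(1-\cos\varphi)$. So by \eqref{eq:moments},
\[
\E_Q\left|\frac{p_x(\rho e^{\mathrm i\varphi})}{p_x(\rho)}\right|^2=\prod_i\big(1-2\sigma_i(1-\cos\varphi)\big)\le1 ,
\]
each factor being nonnegative. Since $r(x)$ is the $k$th Fourier coefficient of $\varphi\mapsto p_x(\rho e^{\mathrm i\varphi})/p_x(\rho)$, it follows that $\E_Qr^2\le1$. By Cauchy--Schwarz, the points with $r\le0$ contribute at least $-e^{-\Omega(\ell)}$ to $J$.

\mn\textbf{The positive part of $J$.} Take $\xi=\ell^{-1/3}$. By Lemma~\ref{lem:BE}, the event in \eqref{eq:event} and the event $0<Y\le C_4$ hold together with $Q$-probability at least $\frac12\ell^{-1/2}$. Fix a point $x$ in both. By concavity, the smallest solution $\zeta$ of $M_x(\zeta)=k$ lies in $[\rho-\xi,\rho+\xi]$. Since $M_x(z)/z$ is non-increasing, $0\le M_x=O(\ell)$ on this interval. Hence the derivative $(M_x(z)-k)/z$ of $\log(z^{-k}p_x(z))$ is $O(\ell)$ there. Now \eqref{eq:saddle} gives
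\[
r(x)\ge\Omega(\ell^{-1/2})\,\frac{\zeta^{-k}p_x(\zeta)}{\rho^{-k}p_x(\rho)}\ge e^{-O(\ell^{2/3})} .
\]
Altogether, $J\ge e^{-O(\ell^{2/3})}-e^{-\Omega(\ell)}\ge e^{-o(\ell)}$. \qed

\section{Degrees Near the Threshold}\label{sec:edge}

It remains to treat degrees $k\ge(1-o(1))k^*$. Within the range \eqref{eq:range}, these occur only when the halfspace is nearly Gaussian. In that situation $e_k$ stays positive slightly beyond the range guaranteed by Lemma~\ref{lem:ratio}. All asymptotic statements in this section refer to sequences.

\subsection{Positivity up to the First Zero of the Airy Function}

\begin{lemma}\label{lem:airy}
Fix $0<\eta<\omega$, and let $N\to\infty$. Suppose that the vectors $y$ satisfy
\[
\max_i|y_i|\le\tfrac6{11},\qquad\sum_iy_i^2=(1+o(1))N,\qquad\sum_i|y_i|^3=o(N),\qquad M_y(1)\ge N,
\]
and that $(1-o(1))N\le k\le N+(\omega-\eta)N^{1/3}$. Then $e_k(y)\ge e^{(3/2-o(1))N}$.
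\end{lemma}

\begin{proof}
For any vector with entries in $[-0.6,0.6]$ that satisfies the two moment conditions,
\begin{equation}\label{eq:M2}
M''(z)=-(2+o(1))N\qquad\text{uniformly for complex }|z|\le3/2 .
\end{equation}

\mn\textbf{Step 1: normalization.} Let $\sigma_0=e_1(y)\ge M_y(1)>0$, and fix an integer $r\ge\max(2\sigma_0,\sigma_0^2)$. For $\sigma\in[0,\sigma_0]$, let $y'$ be obtained from $y$ by appending $r$ entries equal to $-\sigma/r$. These entries lie in $[-1/2,0]$, and they change the two moments by at most $1$. The maximum of $M_{y'}$ on $[0,3/2]$ is at least $N$ when $\sigma=0$. It is $0$ when $\sigma=\sigma_0$, because $M_{y'}(z)\le e_1(y')z$. Choose $\sigma$ so that this maximum equals $N$.

By \eqref{eq:M2}, $M_{y'}(z)=e_1(y')z-Nz^2+o(N)$. Hence $e_1(y')=(2+o(1))N$, and the maximum is attained at a point $z_*=1+o(1)$. The vector $w=z_*y'$ satisfies $M_w(1)=N$ and $M_w'(1)=0$. Applying \eqref{eq:M2} to $w$, we get, uniformly for complex $|z|\le1$,
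\begin{equation}\label{eq:w}
M_w(z)=N-(1+o(1))N(z-1)^2,\qquad\log p_w(z)=N\big(2z-z^2/2+o(1)\big).
\end{equation}
We will show that
\begin{equation}\label{eq:goal}
e_j(w)>0\ \text{ for all }j\le k,\qquad\text{and}\qquad e_k(w)\ge e^{(3/2-o(1))N}.
\end{equation}
This suffices. Indeed, $p_y(z)=p_{y'}(z)(1-\sigma z/r)^{-r}$, and the last factor has nonnegative Taylor coefficients. So \eqref{eq:goal} gives $e_k(y)\ge e_k(y')=z_*^{-k}e_k(w)=e^{o(N)}e_k(w)$.

\mn\textbf{Step 2: degrees up to $N$.} By Lemma~\ref{lem:ratio}, $e_j(w)>0$ for $j\le N$. If $k\le N$, then by \eqref{eq:w} the smallest solution of $M_w(\zeta)=k$ is $1-o(1)$, and \eqref{eq:saddle} gives \eqref{eq:goal}.

\mn\textbf{Step 3: degrees above $N$.} We claim that, uniformly over integers $j=N+sN^{1/3}$ with $0\le s\le\omega$,
\begin{equation}\label{eq:Ai}
e_j(w)=p_w(1)\,N^{-1/3}\big(\Ai(-s)+o(1)\big).
\end{equation}
Since $\Ai$ is positive on $(-\omega,0]$ and $p_w(1)=e^{(3/2+o(1))N}$, this will complete the proof of \eqref{eq:goal}.

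We use $e_j(w)=\frac1{2\pi\mathrm i}\oint p_w(z)z^{-j-1}dz$. The contour consists of the two segments $z=1+he^{\pm2\pi\mathrm i/3}$, $0\le h\le h_0$, where $h_0$ is a small constant, together with the arc centered at $0$ that joins their far ends and crosses the negative axis. It lies in the closed unit disc.

On the segments $(z-1)^3=h^3$, so by \eqref{eq:w},
\[
\frac{p_w(z)z^{-N}}{p_w(1)}=\exp\int_1^z\frac{M_w(z')-N}{z'}\,dz'=\exp\Big(-\frac{Nh^3}3\big(1+O(h)+o(1)\big)\Big).
\]
For small $h_0$ and large $N$, this has modulus at most $e^{-Nh^3/4}$. The remaining factor $z^{N-j-1}$ has modulus $e^{O(N^{1/3}h)}$.

On the arc, $|z|$ is constant, and $\operatorname{Re}(2z-z^2/2)=1+|z|^2/2-(1-\operatorname{Re}z)^2$ is largest at the two ends. By \eqref{eq:w}, the arc therefore contributes at most $p_w(1)e^{-Nh_0^3/4+o(N)}$ in absolute value, which is negligible.

On the segments substitute $z=1+N^{-1/3}v$. Dominated convergence then gives \eqref{eq:Ai}, in view of the standard representation
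\[
\Ai(-s)=\frac1{2\pi\mathrm i}\int_{\infty e^{-2\pi\mathrm i/3}}^{\infty e^{2\pi\mathrm i/3}}e^{-sv-v^3/3}\,dv . \qedhere
\]
\end{proof}

\subsection{Nearly Gaussian Halfspaces}

\begin{proposition}\label{prop:edge}
Fix $0<\eta<\omega$. Consider a sequence of pairs $(f,k)$ with $\ell\to\infty$ that satisfy \eqref{eq:range}, \eqref{eq:spread} and $k\ge(1-o(1))k^*$. Then $W^k(f)\ge\mu^{1+o(1)}$, and eventually $W^k(f)\ge\mu^2\binom Lk$.
\end{proposition}

\begin{proof}
The coefficient of $\tau^{2j}$ in $1-\sqrt{1-\tau^2}$ is $\binom{2j}j4^{-j}/(2j-1)$. This is at least the coefficient $1/(2j(2j-1))$ in $d(\tau)$, and for $j=2$ the difference is $1/24$. Hence
\[
2k^*\ge I+\frac1{24}\sum_i\tau_i^4 .
\]
(This is the two-point logarithmic Sobolev inequality with a remainder term.) Put $N=I/2$. By Lemma~\ref{lem:BE}, $N=\ell/2-O(\log\ell)$. So the hypotheses give
\[
(1-o(1))\Big(N+\frac1{48}\sum_i\tau_i^4\Big)\le k\le N+(\omega-\eta/2)N^{1/3},
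\]
and in particular $\sum_i\tau_i^4=o(N)$.

Let $b$ be as in Lemma~\ref{lem:pade}. Since $b_i^2=d(\tau_i)/2+O(\tau_i^4)$, we have $\sum_ib_i^2=(1+o(1))N$. By Cauchy--Schwarz, $\sum_ib_i^3=o(N)$. So Lemma~\ref{lem:airy} applies to $y=b\circ x$, where $x$ minimizes $e_k(b\circ x)$ on $A$. It shows that $e_k(b\circ x)\ge e^{(3/2-o(1))N}$ on all of $A$. Also, $e_k(b\circ b)\le\prod_i(1+b_i^2)\le e^{(1+o(1))N}$. By \eqref{eq:CS},
\[
W^k(f)\ge\mu^2e^{(2-o(1))N}=\mu^2\,2^{(1-o(1))L}=\mu^{1+o(1)} .
\]
Finally, $k\le0.35L$ eventually, so Lemma~\ref{lem:upper} with $\rho=1/2$ gives $\binom Lk\le2^k(3/2)^{L+1}\le2^{0.94L+1}$.
\end{proof}

\section{Proof of the Main Theorem and Tightness Examples}\label{sec:end}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eta<\omega$. We claim that $W^k(f)\ge\mu^2\binom{L-C_0}k$ in the range \eqref{eq:range} whenever $\ell$ is large enough in terms of $\eta$. Otherwise there is a sequence of counterexamples with $\ell\to\infty$. Eventually $k\le0.501\ell$, so \eqref{eq:spread} holds by Proposition~\ref{prop:low}. Proposition~\ref{prop:mid}, applied with every fixed $\delta$, shows that $k\ge(1-o(1))k^*$. This contradicts Proposition~\ref{prop:edge}, and the claim follows.

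The remaining values of $\ell$ are bounded in terms of $\eta$. Choose $C\ge C_0$ so large that $\binom{L-C}k=0$ for all of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bound is \eqref{eq:levelk}. For the lower bound, let $\mu$ be small and $k\le\ell/2$. Pairing the factors of the falling factorial from its two ends gives
\[
k!\binom{L-C}k\ge\big((L-C)(L-C-\ell/2)\big)^{k/2}\ge\ell^k ,
\]
because $L(L-\ell/2)>1.35\,\ell^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tight}}

(a) Let $f$ be the halfspace of measure $\mu$ with weights $a_i=2^{-i}$, that is, a lexicographic segment. Put $j=\lfloor L\rfloor$. Then $f=\one\{x_1=\cdots=x_j=1\}\cdot g$, where $g$ is a Boolean function of the other variables with mean $\nu=2^j\mu\in(1/2,1]$. By Parseval's identity, $\sum_{i\ge1}W^i(g)=\nu(1-\nu)\le\nu^2$. Since $k-1\le j/2$,
\[
\frac{W^k(f)}{\mu^2}=\sum_{i=0}^k\binom j{k-i}\frac{W^i(g)}{\nu^2}\le\binom jk+\binom j{k-1}\le\binom{L+1}k .
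\]

\mn(b) Let $\varphi$ be the standard normal density, and let $H_j$ be the monic Hermite polynomials, orthogonal with respect to $\varphi$. Let $\xi_k$ be the largest zero of $H_{k-1}$. Put $Z=n^{-1/2}\sum_ix_i$, and let $f_n=\one\{Z>\xi_k\}$ be a Hamming ball. By symmetry, $W^k(f_n)=\E[f_n\,e_k(x)]^2/\binom nk$.

On the cube, $(j+1)e_{j+1}=e_1e_j-(n-j+1)e_{j-1}$. Hence $k!\,n^{-k/2}e_k(x)$ is a polynomial in $Z$ whose coefficients converge to those of $H_k$ as $n\to\infty$. Each moment of $Z$ is bounded uniformly in $n$, so the central limit theorem gives
\[
W^k(f_n)\to\frac1{k!}\Big(\int_{\xi_k}^\infty H_k\varphi\Big)^2=\frac{\varphi(\xi_k)^2H_{k-1}(\xi_k)^2}{k!}=0,\qquad\E[f_n]\to\int_{\xi_k}^\infty\varphi=:e^{-\ell_k}.
\]
The classical asymptotic formula for the largest Hermite zero \cite[Section 6.32]{Sze} reads, in our normalization, $\xi_k=2\sqrt k-(\omega+o(1))k^{-1/6}$. Therefore
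\[
\ell_k=\xi_k^2/2+O(\log k)=2k-(2\omega+o(1))k^{1/3},
\]
which is equivalent to the asserted relation between $k$ and $\ell_k$. For $k=4$ we have $H_3(z)=z^3-3z$ and $\xi_4=\sqrt3$, so $e^{-\ell_4}=0.0416\ldots<2^{-4}$. \qed

\end{document}
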